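# Principal eigenvalue for planar elliptic operators with large drift: a short proof by the adjoint eigenfunction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Lou and Zhou expressed the large-drift limit of a Neumann principal eigenvalue in the plane as a minimum over the components of the limit set of the drift. We give a short proof that tests the adjoint eigenfunction against local functions and builds no global super-solution. We also show that the original statement needs two corrections. The Rayleigh quotient on a family of closed orbits must be weighted unless the drift is divergence-free there. Moreover, $C^1$ regularity is not enough near an unstable limit cycle.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a smooth bounded domain with outer normal $n$, let $b$ be a $C^1$ vector field, and let $c\in C(\bar\Omega)$. We study the principal eigenvalue $\lambda(A)$ of
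$$-\Delta\varphi-Ab\cdot\nabla\varphi+c\varphi=\lambda\varphi\ \text{ in }\Omega,\qquad \nabla\varphi\cdot n=0\ \text{ on }\partial\Omega \tag{1.1}$$
as $A\to\infty$. This limit governs the persistence of populations and the speed of fronts in fast flows.

For divergence-free $b$ tangent to $\partial\Omega$, Berestycki, Hamel and Nadirashvili [3] identified the limit as the least Rayleigh quotient of a first integral. For the gradient of a Morse function, Chen and Lou [6] obtained the least value of $c$ at a local maximum. Liu, Lou and Zhou [10] unified these results through the dynamics of $\dot z=b(z)$. Their proof, the only one known to us, matches local super- and sub-solutions across interfaces, case by case. The following example shows that their formula cannot be kept unchanged.

*Example.* On $\{1/2<r<3\}$ take $c=\cos\theta$ and the flow $\dot\theta=2+\cos\theta$, $\dot r=\omega(r)$. Here $\omega$ is smooth, positive for $r<1$, zero on $[1,2]$, and negative for $r>2$. The formula of [10] averages $c$ over the angle and gives $0$. The true limit is the time average $\sqrt3-2$. This follows from Theorem 2.3, or directly from (7.1).

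Our proof treats the adjoint eigenfunction as a probability measure. Its limits are invariant under the flow and give no mass to the unstable curves and points. A balance of fluxes then identifies each limit point of $\lambda(A)$ with the value of one component. Raising $c$ on the other components shows that this value is the smallest.

Several ingredients come from earlier work.

- Limit measures of eigenfunctions are used in [6].
- For stationary measures (constant $c$), the invariance of limits goes back to Khasminskii. Lyapunov test functions and the exclusion of sources appear in [8]. Recurrence, and concentration at the saddle of a figure-eight, appear in [5].
- Section 4 uses convexity in a transversal coordinate, as [10] does.
- The length scale in Section 5 is that of noisy passage through a saddle [2].
- Section 6 adapts the energy method of [3], with standard devices of Nash and Stampacchia. The weight is suggested by Freidlin–Wentzell averaging [7].
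- Proposition 7.2 exploits stochastic Stokes drift [9]. Other counterexamples with infinitely many scales are in [1, 12].

Section 2 states the theorem. Sections 3–6 treat the types of components in turn, and the proof ends in Section 6. Section 7 and the appendix discuss the corrections and are not used in the proof.

## 2. Preliminaries and main results

Let $\Phi^t$ be the flow of $b$. We assume
$$b\cdot n<0\quad\text{on }\partial\Omega. \tag{2.1}$$
The *limit set* is the union of all $\alpha$- and $\omega$-limit sets in $\Omega$. The following is the hypothesis of [10].

**Hypothesis 2.1.** The limit set has finitely many components, each of one of these kinds:

- a hyperbolic fixed point (sink, source or saddle);
- a limit cycle;
- a hyperbolic saddle with one homoclinic orbit (a *loop*) or two (a *figure-eight*);
- a *family*, that is, a compact connected region bounded by periodic orbits and made of periodic orbits, figure-eights and centers.

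A family has finitely many boundary orbits, since each of its holes contains another component or a hole of $\Omega$.

A periodic orbit has two sides on which a return map is defined, a loop has one, and a figure-eight has three. We call these *closed sides*. Periodic orbits cannot accumulate on a component from outside. Hence a closed side that does not lie in a family is attracting or repelling. A limit cycle or figure-eight is *stable* if all its closed sides attract.

A *closed transversal* is a smooth simple closed curve in $\Omega$ transversal to $b$. Such curves exist arbitrarily near a sink, and arbitrarily near a component in each of its attracting or repelling sides. See [11] for the planar theory.

**Hypothesis 2.2.**

(a) $b$ is $C^2$ near $\partial K$ for every component $K$ other than a fixed point, a stable limit cycle or a stable figure-eight.

(b) Every family carries a Lipschitz function $\rho_0>0$ with $\operatorname{div}(\rho_0b)=0$.

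For a family $K$, let $\Gamma$ be the union of its boundary orbits that repel on the outside. Put
$$\mathbf J=\{\phi\in H^1(K):b\cdot\nabla\phi=0\},\qquad \mathbf I=\{\phi\in\mathbf J:\phi=0\text{ on }\Gamma\}.$$
Let $v\in\mathbf J$ minimize $\int_K\rho_0|\nabla(v+\log\rho_0)|^2$, and define the weight $\rho=\rho_0e^v$. If $\operatorname{div}b=0$ on $K$, we may take $\rho=\rho_0=1$.

**Theorem 2.3.** *Under (2.1) and Hypotheses 2.1 and 2.2,*
$$\lim_{A\to\infty}\lambda(A)=\min_K\Lambda(K), \tag{2.2}$$
*where $K$ runs over the components of the limit set, and:*

(i) *$\Lambda(K)=c(p)$ for a sink $p$;*

(ii) *$\Lambda(K)=\frac1T\int_0^Tc(P(t))\,dt$ for a stable limit cycle $P$ of period $T$;*

(iii) *$\Lambda(K)=c(p)$ for a stable figure-eight with saddle $p$;*

(iv) *for a family,*
$$\Lambda(K)=\inf_{0\ne\phi\in\mathbf I}\frac{\int_K(|\nabla\phi|^2+c\phi^2)\rho}{\int_K\phi^2\rho}; \tag{2.3}$$

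(v) *$\Lambda(K)=+\infty$ in all other cases.*

**Remark 2.4.** Theorem 2.1 of [10] asserts (2.2) with $\rho=1$ and without Hypothesis 2.2. By Proposition 7.1, that assertion fails for some $c$ unless $\operatorname{div}b=0$ on every family. Thus Theorem 2.3 contains it for every $C^2$ field for which it is true. By Proposition 7.2, condition (a) cannot be dropped. Condition (b) is automatic for smooth fields with nondegenerate centers (Appendix A). We make no claim about the limit when Hypothesis 2.2 fails.

Throughout,
$$\varepsilon=A^{-1/2},\qquad L=\varepsilon^2\Delta+b\cdot\nabla.$$
Constants $C$ are independent of $A$, and $f\asymp g$ means $C^{-1}g\le f\le Cg$. We fix a smooth $\psi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, with $\psi'>0$ in between. A function on an annulus that is constant near both edges is extended by these constants.

By the Krein–Rutman theorem there is an adjoint eigenfunction $m_A>0$ such that $d\nu_A=m_A\,dz$ is a probability measure and
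$$\int_\Omega\big[\nabla m_A\cdot\nabla f-Am_A\,b\cdot\nabla f+(c-\lambda(A))m_Af\big]=0,\qquad f\in H^1(\Omega). \tag{2.4}$$
Taking $f=1$ gives $|\lambda(A)|\le\|c\|_\infty$. If $f\in W^{2,\infty}(\Omega)$ and $\nabla f\cdot n\le0$, integration by parts gives
$$\int Lf\,d\nu_A\le\varepsilon^2\int(c-\lambda(A))f\,d\nu_A\le C\varepsilon^2\|f\|_\infty. \tag{2.5}$$

Fix a sequence $A\to\infty$ along which $\lambda(A)\to\lambda_\infty$ and $\nu_A\rightharpoonup\nu$. For $f\in C^2(\bar\Omega)$ with $\nabla f\cdot n\le0$, (2.5) implies
$$\int\Delta f\,d\nu\le C\|f\|_\infty\qquad\text{whenever } b\cdot\nabla f\ge0. \tag{2.6}$$

**Lemma 2.5.** *The boundary $\partial\Omega$ and each closed transversal have neighborhoods of $\nu_A$-measure $O(\varepsilon^2)$. The measure $\nu$ is invariant and is carried by the fixed points and periodic orbits.*

*Proof.* For a closed transversal $T$, let $d$ be the signed distance that increases along the flow. Put $\chi_T=\psi(\frac12+d/\delta)$ with $\delta$ small. Then $b\cdot\nabla\chi_T$ is nonnegative, and positive on $T$. By (2.5) its integral is $O(\varepsilon^2)$. In view of (2.1), the same argument applies with $d=\operatorname{dist}(\cdot,\partial\Omega)$.

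Thus $\nu$ has compact support in $\Omega$. Applying (2.5) to $\pm f$ gives $\int b\cdot\nabla f\,d\nu=0$ for $f\in C_c^2(\Omega)$, so $\nu$ is invariant. By Poincaré recurrence it is carried by the recurrent points, which under Hypothesis 2.1 are fixed or periodic. ∎

## 3. Case of stable components

Call a component *active* if it is of type (i)–(iv). Enclose each active $K$ in a thin neighborhood $U_K$ bounded by closed transversals. Choose the sets $\bar U_K$ disjoint and free of other components. For their boundary curves $T$, choose the supports of $\nabla\chi_T$ disjoint from each other and from the limit set.

Since $\int\Delta\chi_T\,d\nu_A\to0$, (2.4) shows that the flux
$$j_T=\lim A\int b\cdot\nabla\chi_T\,d\nu_A\ \ge0$$
exists. The curves $T$ cut $\Omega$ into finitely many pieces. For a piece $D$, let $\chi_D$ be its indicator, replaced by $\chi_T$ near each curve where the flow enters and by $1-\chi_T$ near each curve where it leaves. Testing (2.4) with $\chi_D$ gives
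$$\sum_{\text{entering}}j_T-\sum_{\text{leaving}}j_T=\int_D(c-\lambda_\infty)\,d\nu. \tag{3.1}$$
We say that $D$ has *no inflow* if the first sum is zero.

**Proposition 3.1.** *If $\nu$ is carried by the active components, then for some active $K$ we have $\nu(K)>0$ and $U_K$ has no inflow. If this $K$ is of type (i)–(iii), then $\lambda_\infty=\Lambda(K)$.*

*Proof.* Start in a piece of positive measure. Cross curves with $j_T>0$ against the flow for as long as possible. Each curve separates $\Omega$ and can be crossed in one direction only, so the walk ends in a piece $D$ with no inflow. Either $D$ is the initial piece, or it has positive outflow and $\nu(D)>0$ by (3.1). Hence $D=U_K$ with $\nu(K)>0$.

In cases (i)–(iii) the flow does not leave $U_K$, so (3.1) reads $\int_K(c-\lambda_\infty)\,d\nu=0$. By Lemma 2.5, $\nu|_K$ is a point mass at $p$ in cases (i) and (iii), and a multiple of $dt$ in case (ii). ∎

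Sections 4 and 5 verify the assumption of this proposition.

## 4. Case of sources and periodic orbits

**Proposition 4.1.** *The measure $\nu$ vanishes on sources, on limit cycles that are not stable, and on the boundary orbits of families.*

*Proof.* **Step 1. Sources.** Near a source $p$, take a positive definite quadratic form $q$ in $z-p$ with $b\cdot\nabla q\ge0$. Choose $F$ nondecreasing, constant on $[\delta,\infty)$, with $F'(0)=1$ and $0\le F\le\delta$. Near $p$ the measure $\nu$ is a point mass. So (2.6) for $F(q)$ gives $\nu(\{p\})\,\Delta q\le C\delta$. Let $\delta\to0$.

**Step 2. A transversal coordinate.** Let $\gamma$ be one of the periodic orbits in the statement. Remove a flow box from a thin annulus around $\gamma$. On the rest, take a $C^2$ first integral $h$ with $h=0$ on $\gamma$ and $\nabla h\neq0$.

Inside the box, let $h_0$ and $h_1$ be the first integrals that continue $h$ from the entrance and from the exit. Then $h_1=P(h_0)$, where $P$ is the return map. Set
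$$h=(1-\omega)h_0+\omega h_1,\qquad\text{so that}\qquad b\cdot\nabla h=(P(h_0)-h_0)\,b\cdot\nabla\omega, \tag{4.1}$$
where the cutoff $\omega$ increases from $0$ to $1$ along the flow.

Now $h$ is $C^2$, and $\nabla h\ne0$ near $\gamma$ because $P'>0$. The quantity $b\cdot\nabla|h|$ is nonnegative on a repelling side, nonpositive on an attracting side, and zero inside a family.

**Step 3. The test function.** Choose the sign of $h$ so that the side $h>0$ does not attract. Put $\tau=0$ if the side $h<0$ repels, and $\tau=1$ otherwise. With a fixed cutoff $\kappa$ equal to $1$ near $0$, let
$$F'(s)=\kappa(s)\Big(\tau+\frac s{\sqrt{s^2+\delta^2}}\Big).$$
Then $b\cdot\nabla F(h)\ge0$. Uniformly in $\delta$, we have $|F|\le C$ and $\Delta F(h)\ge-C$, while $\Delta F(h)\ge|\nabla h|^2/\delta-C$ on $\gamma$. So (2.6) gives $\nu(\gamma)\le C\delta$. ∎

## 5. Case of saddles and homoclinic orbits

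**Proposition 5.1.** *If a saddle $p$ lies in no active component, then $\nu(\{p\})=0$.*

The main task is to show that the $\varepsilon$-neighborhoods of the separatrices have measure $O(\varepsilon)$. We obtain this bound where mass can escape, and then carry it upstream.

Near any saddle, write the stable and unstable manifolds in eigencoordinates as $z_1=g_1(z_2)$ and $z_2=g_2(z_1)$. Put $x=z_1-g_1(z_2)$ and $y=z_2-g_2(z_1)$. Integrating $\partial_1(b\cdot\nabla x)$ from $\{x=0\}$, and likewise for $y$, gives
$$b\cdot\nabla x=\alpha x,\qquad b\cdot\nabla y=-\beta y.$$
Here $\alpha,\beta$ are positive and continuous, and they are $C^1$ if $b$ is $C^2$. Rescale $x,y$ so that the box $|x|,|y|\le2$ is a small neighborhood of the saddle. If $b$ is $C^2$ there, then uniformly in the box, as $\varepsilon\to0$,
$$Lx=\alpha x+o(|x|+\varepsilon),\qquad Ly=-\beta y+o(|y|+\varepsilon). \tag{5.1}$$

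If $b$ is only $C^1$, we secure (5.1) by replacing $g_j(s)$ with $g_j(s)\psi(|s|/\varepsilon-1)$. Indeed, differentiating $g_1'=b_1/b_2$ along the stable manifold gives $g_1''(s)=o(1/|s|)$, so the new $x$ has $\nabla^2x=o(1/\varepsilon)$. The replacement changes $x$ by $o(\varepsilon)$ and $\nabla x$ by $o(1)$. It does so only where $|z_2|\le2\varepsilon$, and there $|b|\le C(|x|+\varepsilon)$. The same holds for $y$.

**Lemma 5.2.** (a) *Let $b$ be $C^2$ near a saddle $p$ with $\operatorname{div}b(p)=0$. Each open quadrant of the box carries a $C^2$ first integral $H\asymp|xy|$ with*
$$|\nabla H|\asymp|b|,\qquad|\nabla^2H|\le C(1+|b|^2H^{-1/2}). \tag{5.2}$$

(b) *Let $b$ be $C^2$ near a loop or figure-eight $K$ with saddle $p$. Each closed side carries a $C^2$ function $h\asymp|b|\operatorname{dist}(\cdot,K)$ satisfying (5.2), with $b\cdot\nabla h\ge0$ if the side repels and $b\cdot\nabla h\le0$ if it attracts. All closed sides repel if $\operatorname{div}b(p)>0$, and all attract if $\operatorname{div}b(p)<0$.*

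*Proof.* (a) Let $H$ be the first integral equal to $|xy|$ on the diagonal of the quadrant. By symmetry and time reversal, it suffices to consider $0<x\le y$.

Along orbit arcs in the box we have $\int|b|\,dt\le C$. Also $\alpha$, $\beta$ and $Db$ differ from their values at $p$ by $O(|b|)$. With $\alpha_0=\alpha(p)=\beta(p)$, Gronwall's lemma gives
$$x(t)\asymp xe^{\alpha_0t},\qquad y(t)\asymp ye^{-\alpha_0t},\qquad|D\Phi^t|\le Ce^{\alpha_0t}.$$
Hence $H\asymp xy$, and the time $\tau$ needed to reach the diagonal satisfies $e^{\alpha_0\tau}\asymp|b|H^{-1/2}$.

Write $\nabla H=\pm e^qb^\perp$. Taking the curl gives $b\cdot\nabla q=-\operatorname{div}b$. On the diagonal, $q$ equals the $C^1$ function $q_*=\log\frac{2|\det(\nabla x,\nabla y)|}{\alpha+\beta}$. Therefore
$$q=q_*\circ\Phi^\tau+\int_0^\tau(\operatorname{div}b)\circ\Phi^t\,dt,$$
which is bounded because $|\operatorname{div}b|\le C|b|$. The flow meets the diagonal at an angle bounded below, so $|b\circ\Phi^\tau||\nabla\tau|\le Ce^{\alpha_0\tau}$. Differentiating the formula for $q$ now gives $|\nabla q|\le Ce^{\alpha_0\tau}$, which proves (5.2).

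(b) Suppose $\operatorname{div}b(p)=0$. Continue $H$ from one corner around the side as a first integral, and close it up in a flow box by (4.1). If the side has a second corner, the continuation there is $\Psi(H)$. Comparison on a cross-section gives $\Psi'\asymp1$ and $|\Psi''(s)|\le Cs^{-1/2}$. So (5.2) persists.

Suppose $\operatorname{div}b(p)\neq0$. Extend $xy$ to a $C^2$ function $H_0$ that vanishes on $K$, with nonzero gradient on $K\setminus\{p\}$. The function $k=b\cdot\nabla H_0/H_0$ is continuous near $K$, and $k(p)=\operatorname{div}b(p)$. Take a smooth $\tilde k$ uniformly close to $k$, and put
$$h=|H_0|\exp\Big(\frac1T\int_0^T(T-t)\,\tilde k\circ\Phi^t\,dt\Big).$$
Then $b\cdot\nabla\log h=k-\tilde k+\frac1T\int_0^T\tilde k\circ\Phi^t\,dt$. Orbits in $K$ spend a bounded time outside any given neighborhood of $p$. So for large $T$ this expression has the sign of $k(p)$ on $K$, and hence near $K$. ∎

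Let $d$ denote the signed distance to an arc of a separatrix $\sigma$. It is $C^2$ near the arc, and $|b\cdot\nabla d|\le C|d|$.

- We call $\sigma$ *light* if, for every $R$, each point of $\sigma\cap\Omega$ has a neighborhood $B$ with $\nu_A(B\cap\{|d|\le R\varepsilon\})=O(\varepsilon)$.
- We call the side $d>0$ of $\sigma$ *light* if each such point has a neighborhood $B$ with $\nu_A(B\cap\{d\ge0\})=O(\varepsilon)$.

**Lemma 5.3.** *Suppose that arbitrarily late points $z'$ of $\sigma$ have a neighborhood $B'$ with $\nu_A(B'\cap\{d/\varepsilon\in J\})=O(\varepsilon)$, for some nonempty open interval $J$ depending on $z'$. Then $\sigma$ is light. If these intervals are unbounded above, the side $d>0$ is light too.*

*Proof.* Fix $z\in\sigma$ and a later point $z'$ as above. Near the arc joining them, take a smooth $\theta$ with $b\cdot\nabla\theta\ge1$. Choose smooth $a(\theta)$ and $w(\theta)>0$ such that $(a-w,a+w)$ contains $[-R,R]$ near $z$ and lies in $J$ near $z'$. Put
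$$\xi=1-\frac{(d/\varepsilon-a(\theta))^2}{w(\theta)^2},\qquad u=\xi_+^3.$$
On $\{\xi>0\}$ we have $|L\xi|\le C$, and $\varepsilon|\nabla\xi|\ge C^{-1}$ where $\xi\le1/2$. Hence, for some constant $k$,
$$Lu=3\xi_+^2L\xi+6\xi_+\varepsilon^2|\nabla\xi|^2\ge-ku.$$

Choose a smooth, compactly supported $\omega(\theta)\ge0$ that is positive at $z$, satisfies $\omega'\ge(k+1)\omega$ up to $z'$, and vanishes shortly after $z'$. For $\theta\le\theta(z')$ we get $L(\omega u)\ge\omega u-C\varepsilon$. The rest of the support lies in $B'\cap\{d/\varepsilon\in J\}$, and there $L(\omega u)\ge-C$. So (2.5) gives $\int\omega u\,d\nu_A=O(\varepsilon)$, and $\sigma$ is light.

For the second claim, use
$$f=\omega(\theta)\,\psi(d/\varepsilon)\,\big(1-\psi(de^{-l\theta}/\delta)\big).$$
Here $l$ is so large that $de^{-l\theta}$ decreases along the flow in $\{d>0\}$, and $\delta$ is small. Then $Lf\ge f-C\varepsilon^2$ where $d\ge\varepsilon$ and $\theta\le\theta(z')$. The rest of the support has measure $O(\varepsilon)$, and there $Lf\ge-C$. So $\int f\,d\nu_A=O(\varepsilon)$. ∎

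**Lemma 5.4.** *Suppose that the unstable separatrix $\{y=0,\,x>0\}$ of a saddle $p$ is light.*

(a) *If its side $y>0$ is light, then the stable separatrix $\{x=0,\,y>0\}$ and its side $x>0$ are light.*

(b) *If $b$ is $C^2$ near $p$ and $\operatorname{div}b(p)\le0$, then both stable separatrices are light. Moreover, for some $N$ and every $R$,*
$$\int_{\{N\varepsilon\le x\le1,\ |y|\le1/2,\ |xy|\le R\varepsilon\}}|b|^2\,d\nu_A=O(\varepsilon). \tag{5.3}$$

*Proof.* Fix $\mu\in(0,1)$ with $4\mu\alpha\le\beta$ in the box. We work in $\{x\ge N\varepsilon/6\}$. For $N$ large, (5.1) gives
$$L(1/x)\le0,\qquad\tfrac12\mu\alpha x^\mu\le L(x^\mu)\le2\mu\alpha x^\mu,\qquad L(y^2)\le-\beta y^2+C\varepsilon^2.$$
The last bound also holds with $y_-=\max(-y,0)$ in place of $y$.

In case (a) put $W=x^\mu y_-^2$. Then $LW\le x^\mu(-\frac\beta2y_-^2+C\varepsilon y_-+C\varepsilon^2)$. In case (b) put $W=(xy)^2$ if $\operatorname{div}b(p)<0$, and $W=H^2$ if $\operatorname{div}b(p)=0$. Then $W$ is $C^{1,1}$, with $b\cdot\nabla W\le0$ and $|\nabla^2W|\le C|b|^2$. In every case
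$$LW\le C\varepsilon^2(x^\mu+y^2).$$

Take $\delta$ small in (a) and $\delta=1/2$ in (b). Define
$$\xi=4+x^\mu-\frac{N\varepsilon}x-\frac{y^2}{\delta^2}-\frac W{(R\varepsilon)^2},\qquad0<x\le2.$$
Where $\xi>0$, we have $x>N\varepsilon/6$, $|y|<3\delta$ and $W<6(R\varepsilon)^2$. For all large $R$ and small $\varepsilon$, the bounds above give $L\xi\ge C^{-1}(x^\mu+y^2)\ge C^{-1}|b|^2$ there. Moreover $\xi\ge1$ on
$$E=\{N\varepsilon\le x\le1,\ |y|\le\delta,\ W\le(R\varepsilon)^2\}.$$

Let $f=(1-\psi(x-1))\,\xi_+^3$, extended by zero. For $x\le1$ we have $Lf\ge C^{-1}|b|^2\mathbf 1_E$. For $x\ge1$ we have $Lf\ge-C$. This second part of the support lies in $\{-CR\varepsilon\le y\le3\delta\}$ in case (a), and in $\{|y|\le CR\varepsilon\}$ in case (b). By assumption it has measure $O(\varepsilon)$.

So (2.5) gives $\int_E|b|^2\,d\nu_A=O(\varepsilon)$. This proves (5.3). The other claims follow from Lemma 5.3, applied at points of the stable separatrices near $p$. ∎

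*Proof of Proposition 5.1.* **Step 1. Sides that are not closed.** Follow one side of a separatrix of $p$ forward, turning through the adjacent quadrant at each saddle it meets. This successor rule is injective on the finite set of sides of separatrices. So the path either closes up, or ends with a separatrix that tends to no saddle.

If it closes up, then either periodic orbits accumulate on it or nearby orbits spiral onto it in one time direction. It therefore lies in the limit set, and we have followed a closed side of the component of $p$.

Otherwise, by the Poincaré–Bendixson theorem, the last separatrix tends to a sink or spirals through an attracting side. It thus meets closed transversals at arbitrarily late times. By Lemmas 2.5 and 5.3, it is light and so are its sides. Applying Lemma 5.4(a) backward along the path, we find that the initial separatrix and its chosen side are light.

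**Step 2. Closed sides.** On a closed side take $h$ from Lemma 5.2. For $R>0$ put
$$Q_R=\frac1\varepsilon\int\psi'\Big(\frac h\varepsilon-R\Big)|b|^2\,d\nu_A,\qquad I_R=\int\psi\Big(\frac h\varepsilon-R\Big)\frac{|b|^2}{\sqrt h}\,d\nu_A.$$
Define $F$ by $F(0)=0$ and
$$F'(s)=\psi(s/\varepsilon-R)\,(\pm1+M\sqrt s)\,\kappa(s).$$
The sign is $+$ on a repelling side and $-$ on an attracting one. The cutoff $\kappa$ equals $1$ near $0$ and has small support, on which $M\sqrt s\le1/2$. Then $b\cdot\nabla F(h)\ge0$. For $M$ large, (5.2) gives
$$\Delta F(h)\ge\frac{\psi'}\varepsilon(\pm1+M\sqrt h)|\nabla h|^2+\psi\,\frac{|b|^2}{\sqrt h}-C.$$
Hence (2.5) yields
$$Q_R+I_R\le C\ \text{ on a repelling side},\qquad I_R\le C(1+Q_R)\ \text{ on an attracting side}. \tag{5.4}$$
The first bound holds for every $R$. By Lemma 5.3, each separatrix that bounds a repelling side is light.

**Step 3. All separatrices of $p$ are light.** The only case left is a separatrix whose two sides are closed and attracting. It is then one loop of a figure-eight, and $\operatorname{div}b(p)\le0$. The figure-eight is not stable, so its third side repels and its other loop is light. Lemma 5.4(b) now shows that both loops are light.

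Consider an attracting side and take $R$ large. Near $p$, the band $R\le h/\varepsilon\le R+1$ lies in $\{|x|\ge N\varepsilon,\ |xy|\le CR\varepsilon\}$, so (5.3) and its mirror image apply. Away from $p$, the band lies within $O(\varepsilon)$ of light separatrices. Hence $Q_R\le C$, and $I_R\le C$ by (5.4).

Combining these bounds with Step 1, for each compact subset $S$ of the box with $p\notin S$ we obtain
$$\int_S(|x|+\varepsilon)^{-1/2}\,d\nu_A\le C. \tag{5.5}$$

**Step 4. No mass at $p$.** Choose $N$ with $|\nabla x|^2\le N^2\alpha$. Put $X=x/(N\varepsilon)$ and $g=\log(x^2+N^2\varepsilon^2)$. By (5.1),
$$Lg=\frac{2\alpha X^2}{1+X^2}+\frac{2|\nabla x|^2}{N^2}\,\frac{1-X^2}{(1+X^2)^2}+o(1)\ge\frac{|\nabla x|^2}{N^2}+o(1).$$
Let $\chi$ be a cutoff in the box, equal to $1$ near $p$, and let $S=\operatorname{supp}\nabla\chi$. Applying (2.5) to $\chi g$ gives
$$\int\chi\,d\nu_A\le C\varepsilon^2|\log\varepsilon|+C\int_S(1+|g|)\,d\nu_A.$$
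By Lemma 2.5, $\nu_A(S)\to0$. By (5.5), $\int_Sg^2\,d\nu_A\le C$. So the right side tends to zero by the Cauchy–Schwarz inequality. ∎

## 6. Case of families of closed orbits

Let $K$ be a family. Near each boundary orbit take $h$ from (4.1), with $h<0$ inside $K$. There, every first integral is a function of $h$. Let $\chi$ be the Lipschitz first integral equal to $\min(|h|,\delta)$ near $\partial K$, to $\delta$ in the rest of $K$, and to $0$ outside $K$.

We use Stampacchia's truncation principle: $u\in H^1(K)$ is bounded above if
$$\int_{\{u>k\}}|\nabla u|^2\le C\int_{\{u>k\}}u^2\qquad\text{for all }k\ge1. \tag{6.1}$$
Indeed, for large $k$, Sobolev's inequality gives $\|(u-k)_+\|_2^2\le C|\{u>k\}|\int_{\{u>k\}}|\nabla u|^2$. With (6.1), it follows that $Y(k)=\int(u-k)_+$ satisfies $Y\le Ck(-Y')^{3/2}$. So $Y$ vanishes at a finite $k$.

**Lemma 6.1.** (a) *The function $v$ is bounded, and $\int_K\phi\nabla\rho\cdot\nabla\zeta=0$ for all $\phi,\zeta\in\mathbf J$ with $\phi$ bounded.*

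(b) *Suppose that $0\le\phi\in\mathbf I$ is not zero and that*
$$\int_K\big(\nabla\phi\cdot\nabla\zeta+(c-\lambda)\phi\zeta\big)\rho=0\qquad\text{for all }\zeta\in\mathbf I.$$
*Then $\phi>0$ a.e., and $\lambda$ is the infimum (2.3). This holds for any weight bounded between positive constants.*

*Proof.* (a) Minimality gives $\int\rho_0\nabla\log\rho\cdot\nabla\zeta=0$ for $\zeta\in\mathbf J$. Taking $\zeta=(\pm v-k)_+$ gives (6.1) for $\pm v$, so $v$ is bounded.

Extend $\phi,v,\zeta$ to the plane by their constant boundary values. Their gradients are parallel a.e., so $\phi e^v\nabla\zeta$ is curl-free. It therefore equals $\nabla\zeta'$ for some $\zeta'\in\mathbf J$. Testing with $\zeta'$ gives the identity.

(b) The choice $\zeta=\chi^2/(\phi+\eta)$ bounds $\int\chi^2|\nabla\log(1+\phi/\eta)|^2$ uniformly in $\eta>0$. If $\phi$ vanished on a set of positive measure, Poincaré's inequality would bound $\log(1+\phi/\eta)$ in $L^2_{\rm loc}$. This would force $\phi=0$. So $\phi>0$ a.e.

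By compactness, (2.3) has a minimizer $\phi_1\ge0$. Testing the equations for $\phi$ and $\phi_1$ against each other gives $(\lambda-\Lambda(K))\int\phi\phi_1\rho=0$. ∎

**Proposition 6.2.** *If $\nu(K)>0$ and $U_K$ has no inflow, then $\lambda_\infty=\Lambda(K)$.*

*Proof.* **Step 1. The limit equation.** Put $g_A=m_A/\rho_0$ and $u=\chi^3g_A$. Test (2.4) with $\chi^6g_A$. The drift term is $-\frac A2\int\rho_0b\cdot\nabla(u^2)=0$. Young's, Hölder's and Sobolev's inequalities then give
$$\|\nabla u\|_2^2\le C\int\chi^4g_A^2\le C\|u\|_4^{4/3}\|g_A\|_1^{2/3}\le C\|\nabla u\|_2^{4/3}.$$
So $m_A$ is bounded in $H^1_{\rm loc}$ in the interior of $K$. Since $\nu(\partial K)=0$, we have $\nu|_K=m\,dz$ with $m\in H^1_{\rm loc}$. By invariance, $g=m/\rho_0$ is a first integral.

Let $\zeta\in\mathbf I$ be constant near each boundary orbit. Beyond that orbit, extend it as this constant times $\chi_{U_K}$, and insert it in (2.4). The drift term tends to zero, because $\zeta=0$ near $\Gamma$ and $U_K$ has no inflow. Outside $K$ the diffusion term is $-\int\Delta\zeta\,d\nu_A\to0$. We obtain
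$$\int_K\big(\nabla m\cdot\nabla\zeta+(c-\lambda_\infty)m\zeta\big)=0. \tag{6.2}$$

**Step 2. The boundary.** Near a boundary orbit $\gamma$ write $g=G(h)$, so that $G\in L^1$. Take $\zeta=F(h)$ in (6.2) and use the coarea formula. This gives $(a_1G'+a_0G)'\in L^1(-\delta,0)$, where
$$a_1(s)=\oint_{h=s}\rho_0|\nabla h|\asymp1,\qquad a_0(s)=\oint_{h=s}\nabla\rho_0\cdot\frac{\nabla h}{|\nabla h|}=O(1).$$
Hence $G'\in L^1$, so $G$ is bounded, and then so is $G'$. Thus $m$ is Lipschitz near $\partial K$. By density, (6.2) holds for all $\zeta\in\mathbf I$.

Now let $\gamma\subset\Gamma$. Take $F(0)=0$ and $0\le F'\le1$, with $F'(0)=1$ and $F'$ supported in $[-\eta,\eta]$. Then $b\cdot\nabla F(h)\ge0$. By (2.6) and Green's formula,
$$C\eta\ge\int_Km\,\Delta F(h)=\oint_\gamma m|\nabla h|+O(\eta).$$
So $m=0$ on $\gamma$, and $g\in\mathbf I$.

**Step 3. The eigenvalue.** Taking $\zeta=(g-k)_+$ in (6.2) gives (6.1) for $g$. Hence $\phi=m/\rho=ge^{-v}$ is a bounded element of $\mathbf I$. By Lemma 6.1(a), (6.2) is the equation in Lemma 6.1(b) with $\lambda=\lambda_\infty$. The claim follows. ∎

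**Proof of Theorem 2.3.** **Lower bound estimate.** By Lemma 2.5 and Propositions 4.1 and 5.1, $\nu$ is carried by the active components. Propositions 3.1 and 6.2 then show that, for every continuous potential,
$$\text{each limit point of }\lambda(A)\text{ equals }\Lambda(K)\text{ for some active }K. \tag{6.3}$$
In particular $\liminf\lambda(A)\ge\min_K\Lambda(K)$.

**Upper bound estimate.** Fix an active $K$. For types (i)–(iii) put $\xi=\chi_{U_K}-\frac12$. For a family put $\xi=\delta^2-(h+2\delta)^2$ near one boundary orbit. In both cases $b\cdot\nabla\xi\ge0$ on $\{\xi>0\}$, and $\nabla\xi\ne0$ on $\{\xi=0\}$. So $f=\xi_+^3$ satisfies
$$\Delta f+Ab\cdot\nabla f\ge3\xi_+^2\Delta\xi+6\xi_+|\nabla\xi|^2\ge-C_0f.$$

Choose a continuous $\tilde c\ge c$ that equals $c$ on $K\cup\operatorname{supp}f$ and exceeds $C_1=C_0+\max c$ on all other active components. Let $\tilde\lambda(A)$ be its principal eigenvalue. Then $\lambda(A)\le\tilde\lambda(A)$, and the first inequality in (2.5), for $\tilde c$, gives $\tilde\lambda(A)\le C_1$.

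For the potential $\tilde c$, the value of $K$ is unchanged and every other component has a value above $C_1$. By (6.3), $\tilde\lambda(A)\to\Lambda(K)$. Hence $\limsup\lambda(A)\le\Lambda(K)$. ∎

## 7. Discussions on the two corrections

**Proposition 7.1.** *Assume (2.1) and Hypothesis 2.1. If (2.2) holds with $\rho=1$ for every $c$, then $\operatorname{div}b=0$ on every family.*

*Proof.* Write $\lambda(A;c)$ to show the potential. Let $w$ be smooth with $\nabla w\cdot n=0$, and let $\varphi>0$ be the principal eigenfunction of (1.1). Put $u=\varphi^{1-1/A}e^{w/A}$. Convexity of $|\cdot|^2$, applied to $\nabla\log u$, gives
$$\frac{\Delta u+Ab\cdot\nabla u}u\le\Big(1-\frac1A\Big)(c-\lambda(A;c))+b\cdot\nabla w+\frac{\Delta w+|\nabla w|^2}A.$$
By comparison, $\lambda(A;c+b\cdot\nabla w)\ge\lambda(A;c)-C/A$. Exchanging the two potentials gives
$$\lambda(A;c+b\cdot\nabla w)=\lambda(A;c)+O(1/A). \tag{7.1}$$

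Take $c$ zero on a family $K$ and so large on the other components that the minimum in (2.2) is $\Lambda(K)$. Let $\phi\ge0$ be a normalized minimizer of (2.3) with $\rho=1$. Then $\phi>0$ a.e. by Lemma 6.1(b), whose proof needs only $b\in C^1$.

For $w$ supported inside $K$ and any real $t$, (7.1) and (2.2) give
$$\Lambda(K)\le\Lambda(K)+t\int_K\phi^2\,b\cdot\nabla w.$$
Hence $\phi^2\operatorname{div}b=\operatorname{div}(\phi^2b)=0$. ∎

**Proposition 7.2.** *Formula (2.2) fails for some $C^1$ field that satisfies (2.1) and whose limit set consists of one unstable and two stable limit cycles.*

*Proof.* Put $s=\log r$ and $\Omega=\{|s|<3\}$. Take $b=r^{-2}(\partial_\theta+g\,\partial_s)$ with $g$ odd in $s$. Then
$$M_A:=r^2(\Delta+Ab\cdot\nabla)=\partial_s^2+\partial_\theta^2+A(\partial_\theta+g\,\partial_s).$$

**Step 1. The field.** For $k\ge1$ let $I_k=(2^{-k-1},2^{-k})$. Choose $a_k\in C_c^\infty(I_k)$ with $0\le a_k\le2^{-k}$ and $a_k=2^{-k}$ on an open interval $I_k'$. For $s>0$ put
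$$H=s+\sum_k\delta_ka_k(s)\sin(s/\delta_k-\theta),\qquad g=\omega(s)-H_\theta/H_s.$$
The numbers $\delta_k>0$ are chosen below. The function $\omega$ is chosen last. It is smooth, odd, positive on $(0,2)$, negative on $(2,3]$, and at most $\delta_k^2$ on $I_k$.

For small $\delta_k$ we have $H_s\ge1/4$, and $g-\omega$ has $C^1$ norm $O(2^{-k})$ on $I_k$. So $b$ is $C^1$. Also $b\cdot\nabla H=r^{-2}\omega H_s$. Hence the limit set consists of the unstable cycle $s=0$ and the stable cycles $s=\pm2$.

**Step 2. A sub-solution.** On $I_k'$ we have $g=\omega+\delta_kG(s/\delta_k-\theta)$, where
$$G(t)=\frac{\cos t}{2^k+\cos t}\qquad\text{has mean}\qquad\bar G=1-(1-4^{-k})^{-1/2}<0.$$
Take a smooth $u(s)$ that falls from $1$ to $-1$ within a compact part of $I_k'$, with $u'<0$ where $|u|<1$. For $N_k\ge k$ large,
$$u''+N_k\bar Gu'+u>0\qquad\text{on }\{u\ge0\}.$$

Let $B$ be periodic with $B''=\bar G-G$. Put $A_k=N_k/\delta_k$ and $U=u+N_k\delta_k^2B(s/\delta_k-\theta)u'$, extended evenly in $s$. For fixed $k$, direct differentiation gives
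$$M_{A_k}U=u''+N_k\bar Gu'+O(\delta_k)\qquad(s\ge0).$$
Choose $\delta_k<1$ so small that $M_{A_k}U\ge-U$ on $\{U\ge0\}$. On this set $r^{-2}<3$, so $f=U_+^3$ satisfies $\Delta f+A_kb\cdot\nabla f\ge-9f$.

Take $c=0$ for $|s|\le1$ and $c=10$ on $s=\pm2$. Then (2.5) gives $\lambda(A_k)\le9$ for all $k$, whereas (2.2) predicts the limit $10$. ∎

## Appendix A. Invariant densities of smooth families

**Proposition A.1.** *Hypothesis 2.2(b) holds if $b$ is $C^\infty$ near each family and $\det Db\ne0$ at its centers.*

*Proof.* Invariant densities can be patched by a partition of unity made of Lipschitz first integrals. So it suffices to work near each periodic orbit, center and figure-eight.

Near a periodic orbit or a center the period $T$ is Lipschitz. At a center this is seen in polar coordinates. Since $\det D\Phi^T=1$, the density $\int_0^T\det D\Phi^t\,dt$ is invariant.

At a saddle, $\operatorname{div}b=0$ by Lemma 5.2(b). Chen's theorem [4] states that formally conjugate smooth fields at a hyperbolic fixed point are smoothly conjugate. With the Poincaré–Dulac normal form, it gives smooth coordinates in which $\dot x=x\alpha(u)$ and $\dot y=-y\beta(u)$, where $u=xy$. Moreover, either $\alpha\equiv\beta$, or $\alpha-\beta\sim au^j$ with $a\ne0$.

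In the second case the passage through a corner is $u\mapsto u+(a/\alpha(0)+o(1))u^{j+1}\log(1/u)$, which is not smooth. This is impossible, because that map inverts the smooth passage along a loop. So $\alpha\equiv\beta$, and $dx\,dy$ is invariant near the saddle.

Transport this density from one corner around each closed side. It closes up because the return map is the identity. In a second corner it is multiplied by a smooth positive function of $u$. The three densities agree on the loops, being transports of the same data, so together they are Lipschitz. ∎
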